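\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\def\div{\operatorname{div}}
\def\cond{\operatorname{cond}}
\def\jump#1{\llbracket #1\rrbracket}
\def\RM{\mathbb{RM}}
\def\R{\mathbb R}

\begin{document}

\title[Two-phase Stokes problem with inertia]{Stability and preconditioning of the two-phase Stokes problem for all viscosities, densities and time steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-phase Stokes problem with inertia and its unfitted finite element discretization when both the viscosity and the density jump across the interface. For the continuous unsteady problem we bound the viscous stress and the pressure with a constant that depends only on the geometry. For the discrete problem we determine, up to such constants, the condition number of the two-phase Cahouet--Chabard preconditioner of Olshanskii, Peters and Reusken. It is uniformly bounded when the more viscous fluid is also the denser one, and it can be arbitrarily large otherwise. We then construct a preconditioner from scalar second order problems that is uniform in both viscosities, both densities, the time step, the mesh size and the position of the interface in the mesh.
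\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d=2,3$, be a bounded Lipschitz polytope. A closed connected Lipschitz hypersurface $\Gamma\subset\Omega$ divides it into two connected phases $\Omega^\pm$, either of which may be the inclusion. The fluid in $\Omega^\pm$ has constant viscosity $\nu^\pm>0$ and density $\rho^\pm>0$. An implicit time step of length $\tau$ leads to the problem
\begin{equation}\label{eq:pde}
\begin{aligned}
\alpha u-\div\big(\nu D(u)\big)+\nabla p=f,\qquad \div u&=0&&\text{in }\Omega^\pm,\\
\jump{\sigma n}=\lambda,\qquad \jump{u}&=0&&\text{on }\Gamma,\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}
\end{equation}
with $\alpha^\pm=\rho^\pm/\tau$ and $\int_\Omega p=0$. Here $D(u)$ is the symmetric gradient, $\sigma=\nu D(u)-p\mathbb I$, the unit normal $n$ points into $\Omega^-$, and $\jump{u}=u^+-u^-$. If $\alpha$ is read as a drag coefficient, the same system couples a free fluid to a porous medium of Brinkman type.

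Material parameters often differ between the phases by several orders of magnitude, so one needs estimates and solvers that are insensitive to them. Without inertia ($\alpha=0$) this is well understood. Olshanskii and Reusken \cite{OR} proved an inf-sup condition that is uniform in $\nu^\pm$, and Hansbo, Larson and Zahedi \cite{HLZ} analyzed an unfitted Nitsche method. C\'aceres, Guzm\'an and Olshanskii \cite{CGO}, whose work is our starting point, proved
\begin{equation}\label{eq:stress}
\|\nu D(u)\|_{L^2(\Omega)}+\|p\|_{L^2(\Omega)}\le C\big(\|f\|_{L^2(\Omega)}+\|\lambda\|_{L^2(\Gamma)}\big)
\end{equation}
with $C$ independent of $\nu^\pm$, and carried this over to the unfitted method. The case of one fluid with inertia is also settled. There the inverse of the pressure Schur complement $S_h$ is uniformly equivalent to the sum of an inverse mass matrix and an inverse Laplacian. This is the Cahouet--Chabard preconditioner \cite{CC}, analyzed in \cite{BP,MW,OPR,MSW}.

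For two fluids with inertia, Olshanskii, Peters and Reusken \cite{OPR} proposed in 2006 the preconditioner
\begin{equation}\label{eq:OPR}
Q_h^{-1}=M_\nu^{-1}+N_\alpha^{-1},
\end{equation}
where $M_\nu$ is the pressure mass matrix with weight $\nu^{-1}$ and $N_\alpha$ discretizes $-\div(\alpha^{-1}\nabla\,\cdot)$. It has become a standard choice in two-phase flow solvers; see \cite{GR,BBKW}. The theory in \cite{OPR} covers the dependence on the time step, while uniformity in the two jumps was supported by experiments. To our knowledge it has been neither proved nor disproved since, on fitted or unfitted meshes. Uniform stability in a different norm, which contains an additional divergence term, is proved in \cite{XXX}.

This paper has three main results.

\emph{First}, \eqref{eq:stress} remains true with inertia. For convex $\Omega$ and $C^2$ interfaces it holds with $C$ independent of $\nu^\pm$, $\rho^\pm$ and $\tau$, and so does its analogue for the unsteady problem (Theorem~\ref{thm:stress}).

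\emph{Second}, we settle the question about \eqref{eq:OPR}. Let $h$ be the mesh size at the interface, put $\mu^\pm=\nu^\pm+h^2\alpha^\pm$, name the phases so that $\mu^-\le\mu^+$, and let
\begin{equation}\label{eq:Theta}
\Theta=1+\min\Big\{\frac{\alpha^-}{\alpha^+},\ \Big(\frac{\mu^+}{\mu^-}\Big)^{1/2},\ \Big(\frac{\alpha^-}{\mu^-}\Big)^{1/2}\Big\}.
\end{equation}
Theorem~\ref{thm:OPR} states that, for the unfitted method and a $C^2$ interface,
\[
c\,\Theta\le\cond(Q_h^{-1}S_h)\le C\,\Theta .
\]
For Lipschitz interfaces the same holds with $\Theta^2$ on the right. Thus \eqref{eq:OPR} is uniform exactly in the parameter ranges where $\Theta$ is bounded. These include all pairs, such as water and air, in which the more viscous fluid is the denser one. If $\nu^-\le\nu^+$, the worst value of $\Theta$ over all $\tau$ and $h$ is comparable to
\[
1+\min\big\{\rho^-/\rho^+,\ (\nu^+/\nu^-)^{1/2}\big\}.
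\]

\emph{Third}, we identify the term that \eqref{eq:OPR} misses. It is the viscous cost of an oscillating normal velocity on $\Gamma$. Adding it gives a preconditioner that is uniform in \emph{all} parameters, for convex $\Omega$, $C^2$ interfaces and quasi-uniform meshes (Theorem~\ref{thm:new}). Interface operators of fractional order are known to give robust solvers for Stokes--Darcy coupling \cite{BKKM}, and Lemma~\ref{lem:flux} below is in the same spirit. The new preconditioner needs neither fractional operators nor an interface mesh. Its extra term places a Helmholtz solve between two Poisson solves, and so resembles Elman's BFBt operator \cite{El}.

The interface is fixed throughout. Convergence of methods in which it moves is a complementary question; see \cite{BGV,FLO} for recent results.

Section~\ref{sec2} treats the continuous problem. Section~\ref{sec3} introduces the finite element method and shows that its Schur complement behaves like the continuous one with viscosity $\mu$. Section~\ref{sec4} gives a parameter-independent error estimate, and section~\ref{sec5} contains the two theorems on preconditioning.

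\section{\emph{A priori} analysis for \eqref{eq:pde}}\label{sec2}

\subsection{Preliminaries and problem setting}
We write $(\cdot,\cdot)_O$ and $\|\cdot\|_O$ for the $L^2(O)$ product and norm, and $\|\cdot\|_{m,O}$ for the $H^m(O)$ norm. If the set is omitted, the expression is computed in each phase and summed. The norms of $H^{\pm1/2}(\Gamma)$ are $\|\cdot\|_{\pm1/2}$. The symbols $\lesssim$ and $\simeq$ hide constants that depend only on $\Omega$ and $\Gamma$. Some results need the hypothesis
\begin{equation}\label{R}\tag{R}
\Omega\text{ is convex and }\Gamma\text{ is of class }C^2 .
\end{equation}
Since $\Gamma$ and $\partial\Omega$ are disjoint, \eqref{R} gives $H^2$ regularity in each phase for the Stokes problem with no-slip conditions \cite{KO,Da}. It also gives $H^2$ regularity for the Poisson problem with Dirichlet or Neumann data on $\Gamma$ and a homogeneous Dirichlet or Neumann condition on $\partial\Omega$ \cite{Gr}.

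In this section $\mu^-\le\mu^+$ and $\alpha^\pm$ are arbitrary positive numbers. We put $V=H^1_0(\Omega)^d$ and
\[
\|v\|_V^2=\|\mu^{1/2}D(v)\|^2+\|\alpha^{1/2}v\|^2,\qquad
\delta^\pm=\min\{1,(\mu^\pm/\alpha^\pm)^{1/2}\}.
\]
The numbers $\delta^\pm$ are the widths of the boundary layers. We use four standard tools.

\emph{Korn's inequality.} Let $\RM^\pm$ be the space of rigid motions if $\Omega^\pm$ is the inclusion, and $\{0\}$ otherwise. For piecewise $H^1$ fields that vanish on $\partial\Omega$,
\begin{equation}\label{eq:korn}
\inf_{r\in\RM^\pm}\|v-r\|_{1,\Omega^\pm}\lesssim\|D(v)\|_{\Omega^\pm},\qquad
\|v\|_1\lesssim\|D(v)\|+\|\jump v\|_\Gamma .
\end{equation}

\emph{Boundary layers.} Let $O$ be a phase, let $\Sigma$ be $\Gamma$ or $\partial O$, and let $0<\delta\le1$. Put $\chi_\delta=\max\{0,1-\operatorname{dist}(\cdot,\Sigma)/(c_0\delta)\}$ with a small fixed $c_0$. Unless stated otherwise, $\Sigma=\Gamma$. The squared $L^2$ norm of $\phi\in H^1(O)$ on a strip of width $C\delta$ along $\Sigma$ is $\lesssim\delta\|\phi\|_\Sigma^2+\delta^2\|\nabla\phi\|_O^2$. We use this together with
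\begin{align}
\delta^{-2}\|\chi_\delta\phi\|_O^2+\|\nabla(\chi_\delta\phi)\|_O^2&\lesssim\delta^{-1}\|\phi\|_\Sigma^2+\|\nabla\phi\|_O^2,\label{eq:cut}\\
\delta\|\phi\|_\Sigma^2&\lesssim\|\phi\|_O^2+\delta^2\|\nabla\phi\|_O^2.\label{eq:trace}
\end{align}

\emph{Bogovskii's operator} \cite[Section III.3]{Ga}. On a bounded Lipschitz domain $O$ the divergence has a linear right inverse $\mathcal B_O:L^2_0(O)\to H^1_0(O)^d$ with
\begin{equation}\label{eq:bog}
\|\mathcal B_Og\|_{1,O}\lesssim\|g\|_O,\qquad \|\mathcal B_O\div z\|_O\lesssim\|z\|_O\quad\text{for }z\in H_0(\div,O).
\end{equation}

\emph{Extensions.} We denote by $E^\pm\phi\in H^1(\Omega)$ the Stein extension from $\Omega^\pm$, with the mean value subtracted before and added back afterwards. It is bounded in $L^2$ and in the $H^1$ seminorm. If $t\in H^{-1/2}(\Gamma)$ has mean zero, two Neumann problems give a divergence-free $Lt\in H_0(\div,\Omega)$ with $Lt\cdot n=t$ and $\|Lt\|\lesssim\|t\|_{-1/2}$. Conversely, $\|y\cdot n\|_{-1/2}\lesssim\|y\|_{\Omega^\pm}$ if $\div y=0$ in $\Omega^\pm$.

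For $g\in L^2_0(\Omega)$ let $w_g$ minimize $\|\alpha^{1/2}w\|$ among all $w\in H_0(\div,\Omega)$ with $\div w=g$. Then $w_g=-\alpha^{-1}\nabla q_g$ for some $q_g\in H^1(\Omega)$. Estimates of the following type are known; see, e.g., \cite{CGH}.

\begin{lemma}\label{lem:reg}
Under \eqref{R}, $\|w_g\|_1\lesssim\|g\|$.
\end{lemma}
\begin{proof}
Let $O$ be the phase with the smaller $\alpha$, let $O'$ be the other phase, and let $\epsilon\le1$ be the ratio of the two values of $\alpha$. Classical regularity for transmission problems gives $\|w_g\|_1<\infty$, and proves the lemma when $\epsilon$ is bounded below. The Neumann problem in $O$, and the problem in $O'$ with Dirichlet data on $\Gamma$, give
\[
\|w_g\|_{1,O}\lesssim\|g\|+\|w_g\|_{1,O'},\qquad \|w_g\|_{1,O'}\lesssim\|g\|+\epsilon\|w_g\|_{1,O}.
\]
This proves the lemma for small $\epsilon$.
\end{proof}

\subsection{Stability estimates for the stress}
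To cover the unsteady problem, in this subsection we take $\alpha=\zeta\rho$ in \eqref{eq:pde} with a complex number $\zeta$, $\operatorname{Re}\zeta\ge0$. We assume $\nu^-\le\nu^+$ and form $\|\cdot\|_V$ and $\delta^\pm$ with $\nu$ and $|\alpha|$. The sesquilinear form $a(u,v)=(\alpha u,v)+(\nu D(u),D(v))$ satisfies $\sqrt2\,|a(v,v)|\ge\|v\|_V^2$.

The first step shows that test fields may slip along $\Gamma$ and $\partial\Omega$ at a bounded cost.

\begin{lemma}\label{lem:slip}
Let $(u,p)$ solve \eqref{eq:pde} with $f=0$ and $\|\lambda\|_\Gamma\le1$. Then $\|\nu D(u)\|_O\lesssim1$ if $O$ is $\Omega^-$ or the outer phase. Moreover,
\begin{equation}\label{eq:slip}
|a(u,z)-(p,\div z)|\lesssim\|z\|_1
\end{equation}
for every piecewise $H^1$ field $z\in H_0(\div,\Omega)$.
\end{lemma}
\begin{proof}
Let $\omega$ be the largest value of $\nu/\delta$ on the one or two phases $O$ named in the lemma. Then $\omega\|v\|_\Gamma^2\lesssim\|v\|_V^2$ for $v\in V$. If $\delta<1$ in the phase that realizes $\omega$, this follows from \eqref{eq:trace} and Korn's second inequality. If $\delta=1$, it follows from \eqref{eq:korn} and $\nu^-\le\nu^+$. Testing \eqref{eq:pde} with $u$ gives $\|u\|_V\lesssim\omega^{-1/2}$. Since $\nu\le\omega$ on $O$, the first claim follows.

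Choose a piecewise $H^1$ field $y$ with $\|y\|_1\lesssim\|z\|_1$ such that $y=z$ on $\partial\Omega$, and $y^-=z^--z^+$, $y^+=0$ on $\Gamma$. If $\Omega^+$ is the inclusion, take $y^+\equiv0$. The field $y^\pm$ is tangential on $\partial\Omega^\pm$. With $\Sigma=\partial\Omega^\pm$ put
\[
c^\pm=\chi_{\delta^\pm}y^\pm-\mathcal B_{\Omega^\pm}\div(\chi_{\delta^\pm}y^\pm).
\]
Then $\div c=0$, and $\|c\|_V^2\lesssim\omega\|z\|_1^2$ by \eqref{eq:cut} and \eqref{eq:bog}. The field $z-c$ belongs to $V$ and equals $z^+$ on $\Gamma$. Hence
\[
a(u,z)-(p,\div z)=(\lambda,z^+)_\Gamma+a(u,c),
\]
and both terms on the right are $\lesssim\|z\|_1$.
\end{proof}

\begin{theorem}\label{thm:stress}
Assume \eqref{R}. There is a constant $C$, depending only on $\Omega$ and $\Gamma$, such that \eqref{eq:stress} holds for all $\nu^\pm,\rho^\pm>0$ and all $\alpha=\zeta\rho$ with $\operatorname{Re}\zeta\ge0$. If $\alpha u$ in \eqref{eq:pde} is replaced by $\rho\,\partial_tu$ and $u(0)=0$, then for every $T>0$
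\[
\int_0^T\big(\|\nu D(u)\|^2+\|p\|^2\big)\,dt\le 2C^2\int_0^T\big(\|f\|^2+\|\lambda\|_\Gamma^2\big)\,dt .
\]
\end{theorem}
\begin{proof}
In each phase solve the equations with force $f$ and no-slip conditions. The solution $(u_0,p_0)$, with $p_0$ of mean zero in each phase, satisfies $\|\alpha u_0\|\lesssim\|f\|$ by the energy estimate. Hence $\|\nu u_0\|_2+\|p_0\|_1\lesssim\|f\|$, and its traction is bounded in $L^2(\Gamma)$ by $C\|f\|$. After subtracting it we may assume $f=0$ and $\|\lambda\|_\Gamma\le1$.

\emph{Viscous stress.} By Lemma~\ref{lem:slip}, it remains to treat $\Omega^+$ when it is the inclusion. For a divergence-free $v\in H^1(\Omega^+)^d$ let $Hv$ be the harmonic gradient in $\Omega^-$ with normal trace $v\cdot n$ on $\Gamma$ and zero on $\partial\Omega$. By \eqref{R}, $\|Hv\|_{1,\Omega^-}\lesssim\|v\|_{1,\Omega^+}$. The field $u^--Hu^+$ is orthogonal to gradients. Thus \eqref{eq:slip} with $z^+=v$, $z^-=Hv$, and the bound for $\nu^-D(u^-)$, give
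\begin{equation}\label{eq:added}
|\zeta\,m(u^+,v)+\nu^+(D(u),D(v))_{\Omega^+}|\lesssim\|v\|_{1,\Omega^+},
\end{equation}
where $m(u,v)=\rho^+(u,v)_{\Omega^+}+\rho^-(Hu,Hv)_{\Omega^-}$.

Let $\pi$ be the $m$-orthogonal projection onto $\RM^+$. We claim that it is bounded in $H^1$ uniformly in $\rho^\pm$. For $r=\pi v$ we have
\[
(\rho^++\rho^-)\|Hr\|_{\Omega^-}^2\lesssim m(r,r)\le m(v,v)\lesssim(\rho^++\rho^-)\|v\|_{1,\Omega^+}^2 .
\]
Also, $r$ and $v$ have the same $L^2(\Omega^+)$ projection onto $\RM^+\cap\ker H$. As $\RM^+$ has finite dimension, these two facts prove the claim. By \eqref{eq:korn}, $v=u^+-\pi u^+$ therefore satisfies $\|v\|_{1,\Omega^+}\lesssim\|D(u)\|_{\Omega^+}$. Since $m(u^+,v)=m(v,v)\ge0$, taking real parts in \eqref{eq:added} gives $\nu^+\|D(u)\|_{\Omega^+}\lesssim1$.

\emph{Pressure.} In \eqref{eq:slip} take $z=w_p$, formed with the weight $\rho$. Then $\rho z$ is the gradient of a function in $H^1(\Omega)$, so $(\alpha u,z)=0$. Lemma~\ref{lem:reg} yields $\|p\|^2\lesssim(1+\|\nu D(u)\|)\|p\|$. This proves \eqref{eq:stress}.

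For the unsteady problem, extend the data by zero for $t>T$ and apply the Laplace transform. Use \eqref{eq:stress} and Plancherel's theorem on the line $\operatorname{Re}\zeta=\epsilon$, and let $\epsilon\downarrow0$.
\end{proof}

\subsection{The pressure Schur complement}
We return to positive $\alpha^\pm$ and $\mu^-\le\mu^+$. The Schur complement and the continuous version of \eqref{eq:OPR} are the following quadratic forms on $L^2(\Omega)/\R$:
\[
S(p)=\sup_{v\in V}\frac{(p,\div v)^2}{\|v\|_V^2},\qquad
Q(p)=\inf_{q\in H^1(\Omega)}\Big(\|\mu^{-1/2}(p-q)\|^2+\|\alpha^{-1/2}\nabla q\|^2\Big).
\]
Their dual forms on $L^2_0(\Omega)$, which represent the inverse operators, are
\[
S^*(g)=\min\{\|v\|_V^2:\ v\in V,\ \div v=g\},\qquad Q^*(g)=\|\mu^{1/2}g\|^2+\|\alpha^{1/2}w_g\|^2 .
\]
Integration by parts gives $S\le d\,Q$, or equivalently $Q^*\le d\,S^*$. For \emph{constant} coefficients on a Lipschitz domain $O$, the choice $v=\mathcal B_O\div w_g$ gives $S^*\lesssim Q^*$, and hence $Q\lesssim S$. This argument is from \cite{MSW}, and we call its conclusion the one-phase estimate.

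\begin{lemma}\label{lem:ordered}
For every Lipschitz interface,
\[
Q\lesssim\big(1+\min\{\alpha^-/\alpha^+,\ \mu^+/\mu^-,\ \alpha^-/\mu^-\}\big)S .
\]
\end{lemma}
\begin{proof}
Suppose first that $\alpha^-\le\alpha^+$. The one-phase estimate in $\Omega^-$ provides $q\in H^1(\Omega^-)$ with
\[
\|p-q\|_{\Omega^-}^2/\mu^-+\|\nabla q\|^2_{\Omega^-}/\alpha^-\lesssim S(p).
\]
Let $p'=p-E^-q$ in $\Omega^+$ and $p'=0$ in $\Omega^-$. Using $E^-q$ in the definition of $Q$, and $\alpha^-\le\alpha^+$, we get $Q(p-p')\lesssim S(p)$. Hence $S(p')\lesssim S(p)$, and it remains to bound $Q(p')$.

The form $S$ decreases if the coefficients are raised to $\mu^+,\alpha^+$ in all of $\Omega$. So the one-phase estimate in $\Omega$ provides $q'\in H^1(\Omega)$ with
\[
\|p'-q'\|^2/\mu^++\|\nabla q'\|^2/\alpha^+\lesssim S(p).
\]
Since $p'=0$ in $\Omega^-$, inequality \eqref{eq:trace} in that phase gives $\delta^+\|q'\|_\Gamma^2\lesssim\mu^+S(p)$. If $\delta^+<1$, we use in $Q(p')$ the function equal to $(1-\chi_{\delta^+})q'$ in $\Omega^+$ and to zero in $\Omega^-$. Then \eqref{eq:cut} gives $Q(p')\lesssim S(p)$. If $\delta^+=1$, then $\|q'\|^2\lesssim\|q'\|_\Gamma^2+\|\nabla q'\|^2\lesssim\mu^+S(p)$, and the zero function does the job.

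Now let $\alpha^->\alpha^+$. Lowering a coefficient does not increase $Q^*$. Lowering $\alpha^-$ to $\alpha^+$ leads to the first case. By \eqref{eq:korn}, it changes $S^*$ by a factor of at most $\min\{\alpha^-/\alpha^+,1+C\alpha^-/\mu^-\}$. Lowering $\mu^+$ to $\mu^-$ changes $S^*$ by a factor of at most $\mu^+/\mu^-$, and leads to the first case with the phases exchanged.
\end{proof}

The loss is real, and it occurs at the length scale
\[
\ell=\min\{1,(\mu^+/\alpha^-)^{1/2}\},
\]
which combines the viscosity of one phase with the inertia of the other. If $\Theta>2$ in \eqref{eq:Theta}, then $\alpha^+<\alpha^-$, $\delta^-<\ell$ and $\Theta=1+\min\{\alpha^-/\alpha^+,\ell/\delta^-\}$.

\begin{lemma}\label{lem:example}
Let $\Gamma$ be Lipschitz and $\Theta$ sufficiently large. There is a function $p$ with $p^+=0$, $p^-\in H^1(\Omega^-)$ and
\[
\|\nabla p\|_{\Omega^-}^2\lesssim\frac1\ell,\qquad S(p)\lesssim\frac1{\alpha^-\ell},\qquad Q(p)\gtrsim\frac{\Theta}{\alpha^-\ell}.
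\]
\end{lemma}
\begin{proof}
Take a ball $B\subset\Omega$ of radius comparable to $\ell$ centered on $\Gamma$. Inside it place eight disjoint bump functions, also of radius comparable to $\ell$ and centered on $\Gamma$. Some linear combination $\phi$ with $\|\phi\|_\Gamma=1$ is orthogonal in $L^2(\Gamma)$ to the constants and to $r\cdot n$ for all rigid motions $r$. It satisfies $\|\nabla\phi\|^2\lesssim1/\ell$. By extension and scaling, $\inf_{c\in\R}\|q-c\|^2_{\Gamma\cap B}\lesssim\ell\|\nabla q\|_{\Omega^+}^2$. With \eqref{eq:korn} this gives
\[
(\phi,q)_\Gamma^2\lesssim\ell\|\nabla q\|_{\Omega^+}^2,\qquad(\phi,v\cdot n)_\Gamma^2\lesssim\ell\|D(v)\|_{\Omega^+}^2
\]
for $q\in H^1(\Omega)$ and $v\in V$.

Let $p^-=\phi$. From $(p,\div v)=-(\nabla\phi,v)_{\Omega^-}-(\phi,v\cdot n)_\Gamma$ we get $S(p)\lesssim(\alpha^-\ell)^{-1}+\ell/\mu^+\lesssim(\alpha^-\ell)^{-1}$. Next, for $q\in H^1(\Omega)$ write $1=(\phi,\phi-q)_\Gamma+(\phi,q)_\Gamma$. By \eqref{eq:trace},
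\[
1\lesssim\frac1{\delta^-}\|p-q\|_{\Omega^-}^2+\delta^-\|\nabla q\|_{\Omega^-}^2+\frac{\delta^-}\ell+\ell\|\nabla q\|_{\Omega^+}^2 .
\]
For large $\Theta$ the third term is absorbed. Minimizing over $q$ gives $1\lesssim(\alpha^-\delta^-+\alpha^+\ell)\,Q(p)$, which is the last claim.
\end{proof}

The next lemma describes $S^*$ for all values of the parameters. We use the seminorm $|t|_\Gamma=\inf_{r\in\RM^+}\|t-r\cdot n\|_{1/2}$.

\begin{lemma}\label{lem:flux}
If $\Gamma$ is of class $C^2$, then
\[
S^*(g)\simeq\|\mu^{1/2}g\|^2+\inf\big\{\|\alpha^{1/2}z\|^2+\mu^+|z\cdot n|_\Gamma^2:\ z\in H_0(\div,\Omega),\ \div z=g\big\}.
\]
\end{lemma}
\begin{proof}
For $\gtrsim$, take as $z$ the minimizer in $S^*(g)$ and use \eqref{eq:korn}. For $\lesssim$ we may assume $\delta^-<1$, since otherwise $S^*\lesssim Q^*$ by Lemma~\ref{lem:ordered}.

Fix $z\in H_0(\div,\Omega)$ with $\div z=g$, and put $t=z\cdot n$ and $\mathcal E=\|\mu^{1/2}g\|^2+\|\alpha^{1/2}z\|^2$. Extend $\psi\in H^{1/2}(\Gamma)$ into $\Omega^\pm$, multiply by $\chi_{\delta^\pm}$ and apply Green's formula. By \eqref{eq:cut} and $\alpha^\pm(\delta^\pm)^2\le\mu^\pm$,
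\begin{equation}\label{eq:fluxtrace}
\alpha^\pm(t,\psi)_\Gamma^2\lesssim\mathcal E\big(\|\psi\|_{1/2}^2+\|\psi\|_\Gamma^2/\delta^\pm\big).
\end{equation}
Let $|t|_\Gamma<\infty$. Projecting in $L^2(\Gamma)$, write $t=r\cdot n+t'$ with $r\in\RM^+$ and
\[
\|r\|_{1,\Omega}+\|t'\|_\Gamma\lesssim\|t\|_\Gamma,\qquad\|t'\|_{1/2}\lesssim|t|_\Gamma .
\]
The choice $\psi=t$ in \eqref{eq:fluxtrace} and Young's inequality give
\begin{equation}\label{eq:tL2}
\alpha^\pm\delta^\pm\|t\|_\Gamma^2\lesssim\mathcal E+\mu^\pm|t|_\Gamma^2 .
\end{equation}
Extend $r$ and $t'n$ separately to obtain $b_0\in V$ with trace $r+t'n$ on $\Gamma$ and
\[
\|b_0\|_1\lesssim\|t\|_\Gamma+|t|_\Gamma,\qquad\|D(b_0)\|_{\Omega^+}\lesssim|t|_\Gamma .
\]
Let $b=\chi_{\delta^\pm}b_0$ in each phase with $\delta^\pm<1$. Its energy there is $\lesssim\alpha^\pm\delta^\pm\|t\|_\Gamma^2+\mu^\pm|t|_\Gamma^2$ by \eqref{eq:cut}. If $\delta^+=1$, let $b=b_0$ in $\Omega^+$; the same bound then holds because $\alpha^+\le\mu^+$. By \eqref{eq:tL2}, $\|b\|_V^2\lesssim\mathcal E+\mu^+|t|_\Gamma^2$.

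Finally, $z-b\in H_0(\div,\Omega^\pm)$. The field $v=b+\mathcal B_{\Omega^\pm}\div(z-b)$ lies in $V$ and has divergence $g$. By \eqref{eq:bog} it obeys the same bound as $b$.
\end{proof}

\begin{theorem}\label{thm:cont}
For Lipschitz interfaces, $S\lesssim Q\lesssim\Theta^2S$. For $C^2$ interfaces, $Q\lesssim\Theta S$. In both cases $\sup_pQ(p)/S(p)\gtrsim\Theta$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:ordered} and~\ref{lem:example}, we only have to show $S^*\lesssim(\ell/\delta^-)Q^*$ when $\Gamma$ is $C^2$ and $\Theta>2$. Let $t_j$ be the coefficients of $t=w_g\cdot n$ in an orthonormal eigenbasis of $(1-\Delta_\Gamma)^{1/2}$, with eigenvalues $1=s_0<s_1\le\dots$. Inequality \eqref{eq:fluxtrace} with $z=w_g$ says that
\[
\alpha^-\sum_j\frac{t_j^2}{s_j+1/\delta^-}\lesssim Q^*(g).
\]
Let $t^{\rm hi}$ be the part of $t$ with $s_j>1/\ell$. It has mean zero, and
\[
\alpha^-\|t^{\rm hi}\|_{-1/2}^2\lesssim(\ell/\delta^-)Q^*(g).
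\]
Modes with $1<s_j\le1/\ell$ exist only if $\ell<1$. In that case $\mu^+=\alpha^-\ell^2$, so $\mu^+s_j(s_j+1/\delta^-)\le2\alpha^-\ell/\delta^-$. For the constant mode, $|t_0|\lesssim\|g\|_{\Omega^+}$ by the divergence theorem. Hence
\[
\mu^+\|t-t^{\rm hi}\|_{1/2}^2\lesssim(\ell/\delta^-)Q^*(g).
\]
Now apply Lemma~\ref{lem:flux} with $z=w_g-Lt^{\rm hi}$, and recall that $\alpha^+<\alpha^-$.
\end{proof}

We now express the missing term by volume integrals. Let $\Pi$ be the $L^2(\Omega^+)$ projection onto gradients, and let $K=\Pi\,\RM^+$. This space has dimension at most six. Define
\[
X(g)=\min\big\{\mu^+\|v\|_{1,\Omega^+}^2+\alpha^-\|w_g-\xi-v\|_{\Omega^+}^2:\ v\in H^1(\Omega^+)^d,\ \xi\in K\big\}.
\]
Note that the problem is posed in $\Omega^+$ but uses $\alpha^-$.

\begin{theorem}\label{thm:X}
Under \eqref{R}, $S^*\simeq Q^*+X$ for all $\mu^-\le\mu^+$ and all $\alpha^\pm$.
\end{theorem}
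\begin{proof}
If $\alpha^-\le\alpha^+$, then $X\le Q^*$ and Lemma~\ref{lem:ordered} applies. Let $\alpha^+<\alpha^-$.

\emph{Proof of $X\lesssim S^*$.} Let $u$ be the minimizer in $S^*(g)$. Write $u^+=r+u'$ with $r\in\RM^+$ and $\|u'\|_{1,\Omega^+}\lesssim\|D(u)\|_{\Omega^+}$. Since $w_g$ is a gradient in $\Omega^+$,
\[
w_g=\Pi r+\Pi u'+\Pi(w_g-u)\quad\text{in }\Omega^+ .
\]
By \eqref{R}, $\|\Pi u'\|_{1,\Omega^+}\lesssim\|D(u)\|_{\Omega^+}$. The field $w_g-u\in H_0(\div,\Omega)$ is divergence free, so
\[
\|\Pi(w_g-u)\|_{\Omega^+}\lesssim\|(w_g-u)\cdot n\|_{-1/2}\lesssim\|w_g-u\|_{\Omega^-}.
\]
As $\|\alpha^{1/2}w_g\|\le\|\alpha^{1/2}u\|$, the choice $\xi=\Pi r$, $v=\Pi u'$ gives $X(g)\lesssim S^*(g)$.

\emph{Proof of $S^*\lesssim Q^*+X$.} Let $v$ and $\xi=\Pi r$ realize $X(g)$, and put $y=w_g-\xi-v$. Let $\psi\in H^1_0(\Omega^+)$ solve $\Delta\psi=\div y=g-\div v$. Then $y-\nabla\psi$ is divergence free, with norm at most $\|y\|_{\Omega^+}$. On $\Gamma$,
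\[
w_g\cdot n=r\cdot n+t'+t'',\qquad t'=(v+\nabla\psi)\cdot n,\quad t''=(y-\nabla\psi)\cdot n .
\]
Here $\|t'\|_{1/2}\lesssim\|v\|_{1,\Omega^+}+\|g\|_{\Omega^+}$ by \eqref{R}, and $\|t''\|_{-1/2}\lesssim\|y\|_{\Omega^+}$. Integrating over $\Gamma$ shows that the mean value $\bar t$ of $t''$ obeys the same bound as $t'$. Lemma~\ref{lem:flux} with $z=w_g-L(t''-\bar t)$ completes the proof.
\end{proof}

\section{The finite element method}\label{sec3}

\subsection{Preliminaries and problem setting}
Let $\mathcal T_h$ be a shape regular triangulation of $\Omega$, which need not fit $\Gamma$. Let $\mathcal T_h^\pm$ consist of the simplexes that meet $\Omega^\pm$, and let $\Omega_h^\pm$ be their union. We call $T\in\mathcal T_h^\pm$ a \emph{core} simplex if it has a vertex in $\Omega$ whose star lies in $\overline{\Omega^\pm}$. The ghost penalty acts on a set $\mathcal F_h^\pm$ of interior faces of $\mathcal T_h^\pm$ that lie within a fixed number of layers of $\Gamma$.

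\begin{assumption}\label{ass}
Simplexes that meet $\Gamma$ have diameter $h_T\simeq h$, all simplexes have $h_T\gtrsim h$, and $h\le h_0$. Every $T\in\mathcal T_h^\pm$ is a core simplex, or can be joined to one by crossing a bounded number of faces of $\mathcal F_h^\pm$.
\end{assumption}

This assumption is in force from now on. It allows meshes that are refined towards $\Gamma$. Hidden constants may also depend on the constants in it, on shape regularity, on the polynomial degree and on the penalty parameter $\gamma$ below. Neither they nor the threshold $h_0$ depend on $\nu^\pm$, $\alpha^\pm$, $h$ or the way $\Gamma$ cuts the mesh. We set
\[
\mu^\pm=\nu^\pm+h^2\alpha^\pm,
\]
name the phases so that $\mu^-\le\mu^+$, and use this $\mu$ in $\|\cdot\|_V$, $S$, $Q$ and $X$.

The background pair is the Taylor--Hood pair $P_{k+1}$--$P_k$, $k\ge1$, or the Mini element, with velocities vanishing on $\partial\Omega$. Its restrictions to $\Omega_h^\pm$ are $V_h^\pm$ and $M_h^\pm$. We put $V_h=V_h^+\times V_h^-$ and $M_h=M_h^+\times M_h^-$. In integrals over $\Omega$ each component is restricted to its own phase, and all integrals are exact. The ghost penalty is
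\[
j^\pm(\phi,\psi)=\sum_{F\in\mathcal F_h^\pm}\sum_{l\ge1}h^{2l+1}\big([\partial_F^l\phi^\pm],[\partial_F^l\psi^\pm]\big)_F,
\]
where $[\partial_F^l\,\cdot\,]$ is the jump of the $l$-th normal derivative across $F$. For any bilinear form we abbreviate $j(\phi,\phi)$ to $j(\phi)$. Finite element functions satisfy $j^\pm(\phi)+h\|\phi\|_\Gamma^2\lesssim\|\phi\|^2_{\Omega_h^\pm}$ and
\begin{equation}\label{eq:ghost}
\|\phi\|_{\Omega_h^\pm}^2\lesssim\|\phi\|^2_{\Omega^\pm}+j^\pm(\phi),\qquad
\|\nabla\phi\|_{\Omega_h^\pm}^2\lesssim\|\nabla\phi\|^2_{\Omega^\pm}+h^{-2}j^\pm(\phi).
\end{equation}
The second bound also holds with $D$ in place of $\nabla$. Both are proved locally, along the chains of Assumption~\ref{ass}; see \cite{GO,CGO}.

For $\phi\in H^1(\Omega^\pm)$ let $I_h\phi$ be the image of $E^\pm\phi$ under a locally $L^2$-stable projection onto continuous Lagrange elements \cite{EG}. Then
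\begin{equation}\label{eq:int}
\begin{gathered}
\|h_T^{-1}(\phi-I_h\phi)\|_{\Omega^\pm}+\|\nabla(\phi-I_h\phi)\|_{\Omega^\pm}\lesssim\|\nabla\phi\|_{\Omega^\pm},\qquad
\|I_h\phi\|_{\Omega^\pm}\lesssim\|\phi\|_{\Omega^\pm},\\
h^{-1/2}\|\phi-I_h\phi\|_\Gamma+h^{-1}j^\pm(I_h\phi)^{1/2}\lesssim\|\nabla\phi\|_{\Omega^\pm}.
\end{gathered}
\end{equation}
For velocities we use the version that preserves the boundary condition, and we replace the mean value in $E^\pm$ by the $L^2$ projection onto $\RM^\pm$. By \eqref{eq:korn}, $\nabla\phi$ can then be replaced by $D(\phi)$ on the right of \eqref{eq:int}. For $p\in M_h^\pm$ we also have
\begin{equation}\label{eq:int2}
\|p-I_h\phi\|_{\Omega^\pm}\lesssim\|p-\phi\|_{\Omega^\pm}+h\|\nabla\phi\|_{\Omega^\pm}.
\end{equation}
This follows from the projection property on simplexes whose patch lies in $\Omega^\pm$, and from \eqref{eq:int} on the others.

\subsection{The discrete variational formulation}
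We seek $(u_h,p_h)\in V_h\times M_h/\R$ such that
\begin{equation}\label{eq:fem}
a_h(u_h,v)+b_h(v,p_h)=F(v),\qquad b_h(u_h,q)-J_h(p_h,q)=G(q)
\end{equation}
for all $(v,q)\in V_h\times M_h$, where $G(1)=0$ and
\begin{align*}
a_h(u,v)&=(\alpha u,v)+(\nu D(u),D(v))+\gamma\mu^-h^{-1}(\jump u,\jump v)_\Gamma+\sum_\pm\mu^\pm h^{-2}j^\pm(u,v)\\
&\quad-(\nu^-D(u^-)n,\jump v)_\Gamma-(\nu^-D(v^-)n,\jump u)_\Gamma,\\
b_h(v,q)&=-(q,\div v)+(q^-,\jump v\cdot n)_\Gamma,\qquad J_h(p,q)=\sum_\pm j^\pm(p,q)/\mu^\pm .
\end{align*}
Problem \eqref{eq:pde} corresponds to $F(v)=(f,v)+(\lambda,v^+)_\Gamma$ and $G=0$. This is the method of \cite{CGO} with a mass term added and with $\mu$ in place of $\nu$ in the stabilization. Similar weights are used for one fluid in \cite{MaSW}. Integration by parts gives
\begin{equation}\label{eq:b2}
b_h(v,q)=(\nabla q,v)-(\jump q,v^+\cdot n)_\Gamma .
\end{equation}
We fix $\gamma$ large. By \eqref{eq:ghost} the Nitsche terms can then be absorbed. Also, in each phase $\alpha h^2\|D(v)\|^2\lesssim\alpha\|v\|^2+\mu h^{-2}j(v)$. Therefore
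\[
a_h(v,v)\simeq\|v\|_h^2:=\|v\|_V^2+\mu^-h^{-1}\|\jump v\|_\Gamma^2+\sum_\pm\mu^\pm h^{-2}j^\pm(v),\qquad v\in V_h .
\]
The discrete Schur complement is
\[
S_h(p)=\sup_{v\in V_h}\frac{b_h(v,p)^2}{a_h(v,v)}+J_h(p).
\]
We use the same letter for a quadratic form and its matrix. A star denotes the dual form on functionals with $G(1)=0$.

\subsection{Well-posedness of the discrete scheme}
Following Verf\"urth \cite{Ve}, we first control the pressure at the scale of the mesh. Here this includes its jump. On $T\in\mathcal T_h^\pm$ put $\theta=h_T^2/(\nu^\pm+\alpha^\pm h_T^2)$. This weight is comparable on neighboring simplexes, and $\theta\gtrsim h^2/\mu^\pm$, with equivalence near $\Gamma$.

\begin{lemma}\label{lem:weak}
For all $p\in M_h$,
\begin{align}
\sum_\pm\|\theta^{1/2}\nabla p^\pm\|^2_{\Omega_h^\pm}&\lesssim\min\{S_h(p),\ S(p)+J_h(p)\},\label{eq:weak1}\\
h\|\jump p\|_\Gamma^2&\lesssim\mu^+S_h(p).\label{eq:weak2}
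\end{align}
\end{lemma}
\begin{proof}
Fix a phase. For the Taylor--Hood pair we use the classical edge construction (cf.\ \cite{BePi,GO})
\[
v=\sum_e\theta_e\,\varphi_e\,(t_e\cdot\nabla p)\,t_e .
\]
The sum runs over the edges $e\not\subset\partial\Omega$ whose star lies in the closed phase. Here $t_e$ is a unit tangent, $\varphi_e$ is the product of the hat functions of the two endpoints, and $\theta_e$ is the value of $\theta$ on an adjacent simplex. For the Mini element, let $v$ be $\theta\nabla p$ times the bubble function on each core simplex.

In both cases $(\nabla p,v)$ dominates $\|\theta^{-1/2}v\|^2$ and the sum of $\|\theta^{1/2}\nabla p\|_T^2$ over the core simplexes. Extended by zero, $v$ belongs to both $V$ and $V_h$, and $\|v\|_h\lesssim\|\theta^{-1/2}v\|$ by inverse estimates. This proves \eqref{eq:weak1} on the core simplexes. The local form of \eqref{eq:ghost} covers the others.

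For \eqref{eq:weak2} put $\phi=E^+p^+-E^-p^-$, $Z=h^{1/2}\|\phi\|_\Gamma$ and $Y^2=\mu^+S_h(p)$. By \eqref{eq:weak1}, $h\|\nabla p\|+h\|\nabla\phi\|\lesssim Y$. Since $\Gamma$ is Lipschitz, there is a smooth field $\beta$ with $\beta\cdot n\ge1$ a.e.\ on $\Gamma$ \cite{Gr}. Let $\chi$ be a cutoff that equals one on the patches of all cut simplexes and is supported in a strip of width $Ch$. On that strip the $L^2$ norm of $\phi$ is $\lesssim Z+Y$.

Let $v^+$ be the piecewise linear Cl\'ement interpolant of $\chi\phi\beta$, and let $v^-=0$. Then
\[
\|v^+\|_{\Omega_h^+}\lesssim Z+Y,\qquad h\|v\|_h\lesssim(\mu^+)^{1/2}(Z+Y),\qquad h^{1/2}\|v^+-\phi\beta\|_\Gamma\lesssim Y+hZ .
\]
By \eqref{eq:b2},
\[
h(\phi,v^+\cdot n)_\Gamma=h(\nabla p,v)-h\,b_h(v,p)\lesssim Y(Z+Y).
\]
Hence $Z^2\le h(\phi,\phi\beta\cdot n)_\Gamma\lesssim Y(Z+Y)+Z(Y+hZ)$. For small $h_0$ this gives $Z\lesssim Y$.
\end{proof}

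\begin{theorem}\label{thm:stab}
Let $\Gamma$ be Lipschitz. For all $\nu^\pm,\alpha^\pm>0$,
\begin{equation}\label{eq:transferS}
S_h(p)\simeq S(p)+J_h(p)\qquad\text{for all }p\in M_h .
\end{equation}
Problem \eqref{eq:fem} has a unique solution, and
\begin{equation}\label{eq:stab}
\|u_h\|_h^2+S_h(p_h)\simeq\sup_{v\in V_h}\frac{F(v)^2}{\|v\|_h^2}+S_h^*(G).
\end{equation}
\end{theorem}
\begin{proof}
Let $v\in V$, and interpolate it in each phase separately. By \eqref{eq:int} and $\mu^-\le\mu^+$,
\[
\|I_hv\|_h+\|\theta^{-1/2}(v-I_hv)\|+(\mu^+/h)^{1/2}\|v-(I_hv)^+\|_\Gamma\lesssim\|v\|_V .
\]
Write $-(p,\div v)=b_h(I_hv,p)+b_h(v-I_hv,p)$, and apply \eqref{eq:b2} and Lemma~\ref{lem:weak} to the last term. This gives $S(p)\lesssim S_h(p)$.

Conversely, let $v\in V_h$. Put $y=\chi_h(E^+v^+-v^-)$ in $\Omega^-$ and $y=0$ in $\Omega^+$, so that $v+y\in V$. By \eqref{eq:cut} and \eqref{eq:korn},
\[
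\mu^-\big(h^{-2}\|y\|^2+\|\nabla y\|^2\big)\lesssim\|v\|_h^2 .
\]
Since $\alpha^-h^2\le\mu^-$, we get $\|v+y\|_V\lesssim\|v\|_h$. Now $b_h(v,p)=-(p,\div(v+y))-(\nabla p,y)$, and \eqref{eq:weak1} yields $S_h(p)\lesssim S(p)+J_h(p)$. This proves \eqref{eq:transferS}.

In particular, $S_h$ is definite on $M_h/\R$. Let $A$ and $B$ be the matrices of $a_h$ and $b_h$. Then \eqref{eq:fem} is equivalent to $S_hp_h=BA^{-1}F-G$ and $Au_h=F-B^Tp_h$. Both inequalities in \eqref{eq:stab} follow from these relations and $BA^{-1}B^T\le S_h$.
\end{proof}

\section{Finite element error estimates}\label{sec4}

\begin{theorem}\label{thm:err}
Let the mesh be quasi-uniform. Put $m=k+1$ for the Taylor--Hood pair and $m=1$ for the Mini element. If the solution of \eqref{eq:pde} is piecewise in $H^{m+1}\times H^m$, then
\[
\|u-u_h\|_V+S(p-p_h)^{1/2}\lesssim h^m\big(\|\mu^{1/2}u\|_{m+1}+\|\mu^{-1/2}p\|_m\big).
\]
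\end{theorem}
\begin{proof}
Denote the right-hand side by $\mathcal R$. The exact solution satisfies \eqref{eq:fem} if its ghost penalties are set to zero. Hence $(u_h-I_hu,\,p_h-I_hp)$ solves \eqref{eq:fem} with
\[
F(v)=a_h(u-I_hu,v)+b_h(v,p-I_hp),\qquad G(q)=b_h(u-I_hu,q)+J_h(I_hp,q).
\]
Standard interpolation estimates, together with $h^2\alpha\le\mu$ and $\mu^-\le\mu^+$, give $|F(v)|\lesssim\mathcal R\|v\|_h$. By \eqref{eq:b2} and Lemma~\ref{lem:weak} they also give $|G(q)|\lesssim\mathcal R\,S_h(q)^{1/2}$. Now use Theorem~\ref{thm:stab}, the bound $S(q)\le d\|\mu^{-1/2}q\|^2$ and the triangle inequality.
\end{proof}

Theorems~\ref{thm:stab} and~\ref{thm:err} use the energy norms of the problem. We do not claim a discrete version of the unweighted estimate in Theorem~\ref{thm:stress}.

\section{Schur complement preconditioners}\label{sec5}

By \eqref{eq:stab}, any matrix that is uniformly equivalent to $S_h$ forms, together with $A$, a uniform block diagonal preconditioner for \eqref{eq:fem}. MINRES then converges at a rate independent of all parameters.

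\subsection{The two-phase Cahouet--Chabard preconditioner}
Let the superscript $\circ$ mark the phase with the larger $\alpha$. The matrices in \eqref{eq:OPR} are given on $M_h$ by
\begin{align*}
M_\nu(p,q)&=\sum_\pm\frac{(p,q)_{\Omega^\pm}+j^\pm(p,q)}{\nu^\pm},\\
N_\alpha(p,q)&=\sum_\pm\frac{(\nabla p,\nabla q)_{\Omega^\pm}+h^{-2}j^\pm(p,q)}{\alpha^\pm}\\
&\quad+\frac{\gamma h^{-1}(\jump p,\jump q)_\Gamma-(\partial_np^\circ,\jump q)_\Gamma-(\partial_nq^\circ,\jump p)_\Gamma}{\alpha^\circ}.
\end{align*}
The second form is an unfitted Nitsche method of the type studied in \cite{BGSS}. For large $\gamma$, $N_\alpha(q)$ is equivalent to the same expression without the two normal derivative terms.

\begin{lemma}\label{lem:transferQ}
For all $p\in M_h$, $Q_h(p)\simeq Q(p)+J_h(p)$.
\end{lemma}
\begin{proof}
Define $M_\mu$ and $M_\alpha$ like $M_\nu$. Then $M_\mu^{-1}=M_\nu^{-1}+h^2M_\alpha^{-1}$, and $N_\alpha\lesssim h^{-2}M_\alpha$ by inverse estimates. So $Q_h^{-1}\simeq M_\mu^{-1}+N_\alpha^{-1}$, that is,
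\[
Q_h(p)\simeq\inf_{q\in M_h}\big(M_\mu(p-q)+N_\alpha(q)\big).
\]
Given $\phi\in H^1(\Omega)$, take $q=I_h\phi$ in each phase. By \eqref{eq:int}, \eqref{eq:int2} and $h^2/\mu\le1/\alpha$, we get $Q_h(p)\lesssim Q(p)+J_h(p)$.

Conversely, let $q\in M_h$. Then $J_h(p)\lesssim M_\mu(p-q)+N_\alpha(q)$. Let $q'$ be the extension to $\Omega$ of the component of $q$ in the phase opposite to $\Omega^\circ$. Put $y=\chi_h(q'-q^\circ)$ in $\Omega^\circ$ and $y=0$ elsewhere. Then $q+y\in H^1(\Omega)$, and \eqref{eq:cut} gives $h^{-2}\|y\|^2+\|\nabla y\|^2\lesssim\alpha^\circ N_\alpha(q)$. Using $q+y$ in the definition of $Q$, we obtain $Q(p)\lesssim M_\mu(p-q)+N_\alpha(q)$.
\end{proof}

\begin{theorem}\label{thm:OPR}
Let $\Theta$ be given by \eqref{eq:Theta}. For every Lipschitz interface and all $\nu^\pm,\rho^\pm,\tau>0$,
\[
\Theta\lesssim\cond(Q_h^{-1}S_h)\lesssim\Theta^2 .
\]
If $\Gamma$ is of class $C^2$, then $\cond(Q_h^{-1}S_h)\simeq\Theta$.
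\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:cont}, \eqref{eq:transferS} and Lemma~\ref{lem:transferQ}.

For the lower bound we may assume that $\Theta$ is large. Let $q^+$ be the hat function of a vertex of a simplex in $\mathcal T_h^+$ that touches $\Gamma$, and let $q^-=0$. By \eqref{eq:weak1}, $Q_h(q)\lesssim h^d/\mu^+\lesssim S_h(q)$. So the largest eigenvalue of $Q_h^{-1}S_h$ is $\gtrsim1$.

Next take $p$ from Lemma~\ref{lem:example}, and let $p_h=I_hp$ and $e=p-p_h$. The function $(1-\chi_h)e$ belongs to $H^1(\Omega)$. Using it in $Q(e)$, we obtain from \eqref{eq:cut} and \eqref{eq:int}
\[
S(e)+Q(e)+J_h(p_h)\lesssim\|\nabla p\|_{\Omega^-}^2/\alpha^-\lesssim(\alpha^-\ell)^{-1}.
\]
Thus $S_h(p_h)\lesssim(\alpha^-\ell)^{-1}$, while $Q_h(p_h)\gtrsim\Theta(\alpha^-\ell)^{-1}$ for large $\Theta$. The smallest eigenvalue on $M_h/\R$ is therefore $\lesssim1/\Theta$.
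\end{proof}

\subsection{A preconditioner that is uniform in all parameters}
For $\xi\in K$ let $\xi_h=\nabla\psi_h$, where $\psi_h\in M_h^+$ solves
\[
(\nabla\psi_h,\nabla\psi)_{\Omega^+}+h^{-2}j^+(\psi_h,\psi)=(\xi,\nabla\psi)_{\Omega^+}\qquad\text{for all }\psi\in M_h^+ .
\]
If $\xi=\Pi r$, the right-hand side equals $(r,\nabla\psi)_{\Omega^+}$. So the space $K_h=\{\xi_h:\xi\in K\}$ is computed once, by at most six Neumann solves. It is trivial if $\Omega^+$ is the outer phase.

For a functional $G$ with $G(1)=0$, we define $P_h^{-1}G$ in three steps.
\begin{enumerate}
\item Solve $N_\alpha q_h=G$, and put $w_h=-\nabla q_h^+/\alpha^+$.
\item Find the minimizer $(v,\xi_h)\in(M_h^+)^d\times K_h$ in
\[
X_h(G)=\min\Big\{\mu^+\big(\|v\|_{1,\Omega^+}^2+h^{-2}j^+(v)\big)+\alpha^-\|w_h-\xi_h-v\|_{\Omega^+}^2\Big\},
\]
and put $G'(\psi)=-(\alpha^-/\alpha^+)\,(w_h-\xi_h-v,\nabla\psi^+)_{\Omega^+}$.
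\item Set $P_h^{-1}G=M_\nu^{-1}G+N_\alpha^{-1}(G+G')$.
\end{enumerate}
Step 2 consists of $d$ scalar Helmholtz problems with constant positive coefficients and a correction of rank at most six. The vector $N_\alpha^{-1}G'$ is half the gradient of the quadratic form $X_h$ at $G$. Hence $P_h^{-1}$ is symmetric positive definite, and its quadratic form is $Q_h^*+X_h$. All inner problems are assumed to be solved exactly.

\begin{lemma}\label{lem:Xh}
Assume \eqref{R}, a quasi-uniform mesh and $\alpha^+<\alpha^-$. Let
\begin{equation}\label{eq:rep}
G=(g,\cdot)+J_h(\eta,\cdot)\qquad\text{with }g\in L^2_0(\Omega),\ \eta\in M_h,
\end{equation}
and put $R=\|\mu^{1/2}g\|^2+J_h(\eta)$. Then $X_h(G)+R\simeq X(g)+R$.
\end{lemma}
\begin{proof}
We first prove the flux error estimate
\begin{equation}\label{eq:fluxerr}
\alpha^-\|w_g-w_h\|_{\Omega^+}^2\lesssim R
\end{equation}
by the extension argument of \cite{BGSS,CGO}. Let
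\[
|\psi|_h^2=\|\nabla\psi\|^2+h^{-1}\|\jump\psi\|_\Gamma^2+h^{-2}\sum_\pm j^\pm(\psi),\qquad e=q_h-I_hq_g .
\]
Consistency of $N_\alpha$, interpolation estimates and Lemma~\ref{lem:reg} give, for $\psi\in M_h$,
\[
|N_\alpha(e,\psi)|\lesssim h\big(\|g\|+(J_h(\eta)/\mu^-)^{1/2}\big)|\psi|_h\lesssim\Lambda|\psi|_h,\qquad\Lambda:=(R/\alpha^-)^{1/2}.
\]
The last step uses $h^2\alpha^-\le\mu^-\le\mu^+$. Taking $\psi=e$ gives $|e|_h\lesssim\alpha^-\Lambda$.

Next take $\psi^+=e^+$, and let $\psi^-$ be the interpolant of $(E^+e^+)|_{\Omega^-}$. With $Z^2=\|\nabla e\|^2_{\Omega^+}+h^{-2}j^+(e)$, estimate \eqref{eq:int} gives $|\psi|_h\lesssim Z$. Apart from $Z^2/\alpha^+$, every term of $N_\alpha(e,\psi)$ carries the factor $1/\alpha^-$. Hence
\[
Z^2/\alpha^+\lesssim\Lambda Z+|e|_hZ/\alpha^-\lesssim\Lambda Z .
\]
Together with $\|\nabla(q_g-I_hq_g)\|_{\Omega^+}\lesssim\alpha^+h\|g\|$, this proves \eqref{eq:fluxerr}.

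The problems that define $X(g)$ and $X_h(G)$ differ in three ways. Exchanging $w_g$ and $w_h$ is allowed by \eqref{eq:fluxerr}. A discrete $v$ is admissible in $X(g)$, and a field $v\in H^1(\Omega^+)^d$ can be replaced by its componentwise interpolant at a cost $\lesssim(\mu^++\alpha^-h^2)\|v\|_{1,\Omega^+}^2\lesssim\mu^+\|v\|^2_{1,\Omega^+}$.

Finally, $K$ is a fixed finite-dimensional subspace of $H^1(\Omega^+)^d$, so $\|\xi-\xi_h\|_{\Omega^+}\lesssim h\|\xi\|_{\Omega^+}$. In particular, the norms of $\xi$ and $\xi_h$ are comparable. Let $y$ stand for $w_g-\xi-v$ or $w_g-\xi_h-v$. Exchanging $\xi$ and $\xi_h$ costs at most a constant times
\[
\alpha^-h^2\big(\|w_g\|^2+\|v\|_{\Omega^+}^2+\|y\|_{\Omega^+}^2\big)\lesssim R+\mu^+\|v\|_{\Omega^+}^2+\alpha^-\|y\|_{\Omega^+}^2,
\]
where we used Lemma~\ref{lem:reg} again. This proves both inequalities.
\end{proof}

\begin{theorem}\label{thm:new}
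Assume \eqref{R} and let the mesh be quasi-uniform. There are constants $c,C>0$ such that
\[
c\,P_h\le S_h\le C\,P_h\qquad\text{on }M_h/\R
\]
for all viscosities $\nu^\pm>0$, all densities $\rho^\pm>0$, all $\tau>0$, all $h\le h_0$ and every position of $\Gamma$ in the mesh.
\end{theorem}
\begin{proof}
If $\alpha^-\le\alpha^+$, then $X_h(G)\le\alpha^-\|w_h\|_{\Omega^+}^2\lesssim Q_h^*(G)$. Moreover, $Q_h\simeq S_h$ by Lemma~\ref{lem:ordered}, \eqref{eq:transferS} and Lemma~\ref{lem:transferQ}. This settles that case.

Let $\alpha^+<\alpha^-$. By the Hahn--Banach theorem, the dual versions of \eqref{eq:transferS} and Lemma~\ref{lem:transferQ} are
\[
S_h^*(G)\simeq\inf\big(S^*(g)+J_h(\eta)\big),\qquad Q_h^*(G)\simeq\inf\big(Q^*(g)+J_h(\eta)\big).
\]
Both infima run over all representations \eqref{eq:rep} of $G$. For each of them $R\le Q^*(g)+J_h(\eta)$. Theorem~\ref{thm:X} and Lemma~\ref{lem:Xh} therefore give
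\[
S^*(g)+J_h(\eta)\simeq Q^*(g)+X(g)+J_h(\eta)\simeq Q^*(g)+J_h(\eta)+X_h(G).
\]
Taking the infimum yields $S_h^*\simeq Q_h^*+X_h$, which is the assertion.
\end{proof}

\end{document}
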